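\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pr}[2]{\left\langle #1,\,#2\right\rangle}

\begin{document}

\title[A four-arrow formula for the Casson-Walker invariant]
{A four-arrow formula for the Casson-Walker invariant of surgery on any link}
\author{Claude}
\date{Autonomous unpublished manuscript}

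\begin{abstract}
Matveev and Polyak found a Gauss diagram formula for the Casson-Walker
invariant of integer surgery on a 2-component link. We give an explicit formula
for any number of components and any rational framings. It applies to an
arbitrary diagram of the link, and it computes Lescop's extension of the
invariant when the first Betti number is positive. The formula counts
subdiagrams with at most four arrows, weighted by minors of the linking matrix.
For three or more components, four is the least possible number. We also prove
that every finite type invariant of links has a Gauss diagram formula, and
deduce the same for every term of the LMO invariant.
\end{abstract}

\maketitle

\section{Introduction}

A Gauss diagram formula computes an invariant as a weighted count of small
subdiagrams of a link diagram. The linking number needs one arrow, and the
Casson knot invariant needs two \cite{PV}. By a theorem of Goussarov, every
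finite type invariant of long knots has such a formula \cite{GPV}. Since each
closed oriented 3-manifold is the result $M_L$ of surgery on a framed link
$L\subset S^3$, one may look for formulas of the same kind for 3-manifolds.

The first case is the Casson-Walker invariant $\lambda_w$ of rational homology
spheres \cite{Wal}, together with Lescop's extension $\lambda$ to all closed
oriented 3-manifolds \cite{Les}. Matveev and Polyak \cite{MP} expressed
$\lambda_w(M_L)$ by subdiagrams with at most three arrows when $L$ has two
components and integer framings. They deferred links with more components to
another paper, which to our knowledge has not appeared.

Several other formulas are known. Ito \cite{Ito} extended the 2-component
formula to rational framings. Lescop's global surgery formula \cite{Les}
covers every $n$-component link. It is a sum over the $2^n-1$ sublinks and
involves their Conway coefficients, of degree up to $n+1$. Casejuane and
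Meilhan \cite{CM} recovered it, for integer framings, from the LMO invariant.
One can substitute into it the Gauss diagram formulas for Conway coefficients
\cite{CKR,Bra}, but the number of arrows then grows with $n$. Combinatorial
formulas for other presentations of 3-manifolds were given by Lescop
\cite{Les2} for Heegaard diagrams, and announced by Polyak \cite{Pol} for
chainmail graphs. We address the following

\medskip
\noindent{\bf Problem.} Given any diagram of a rationally framed
$n$-component link $L$,
\begin{enumerate}
\item find an explicit Gauss diagram formula for $\lambda(M_L)$ in which the
number of arrows does not grow with $n$;
\item determine the least possible number of arrows;
\item decide whether invariants of higher degree have Gauss diagram formulas.
\end{enumerate}

Theorem~\ref{main} solves (1) with four arrows. The diagram enters through a
few tensors that do not depend on the framings, and these are contracted with
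the inverse of the linking matrix. In particular, a polynomial number of
operations suffices. Proposition~\ref{optimal} shows that four arrows are
necessary for every $n\ge3$.

For (3) we prove that every finite type invariant of links has a Gauss diagram
formula with a base point on each component (Theorem~\ref{links}). This was
known for long knots \cite{GPV} and string links \cite{Rou}; the case of links
is mentioned as unknown in \cite[Section 4]{MP}. It follows that, for integer
framings, each term of the LMO invariant has such a formula
(Theorem~\ref{lmo}). In degree $k\geq2$ our answer is less complete than in
degree one. The formulas are not explicit, and for $n\ge4$ we reach the optimal
number of arrows only for diagrams of closed string links.

The shape of the main formula is suggested by the \AA rhus integral
\cite{BGRT}, which was used for $n=2$ in \cite{Ito}. The proof does not use
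that integral. It rests on Lescop's results and on Fox calculus. The splitting
of the Alexander determinant into two factors is of the kind found for string
links in \cite{Lev,KLW}.

\section{Gauss diagrams}

Let $L=L_1\cup\dots\cup L_n$ be an oriented link. Take a diagram of $L$ and
mark an arbitrary base point, away from the crossings, on each component. The
{\em Gauss diagram} $G$ consists of $n$ numbered, oriented, based circles and
one arrow for each crossing. An arrow $c$ runs from the overpass $t_c$ (its
{\em tail}) to the underpass $h_c$ (its {\em head}), and carries the sign
$\eps_c=\pm1$ of the crossing. A {\em subdiagram} $G'\subset G$ is obtained by
erasing some arrows. A {\em Gauss diagram formula with at most $d$ arrows} is
an expression
$$\sum_{G'\subset G}\omega(G'),$$
where $\omega$ is a function on abstract signed based diagrams that vanishes on
diagrams with more than $d$ arrows. In formulas for invariants of $M_L$, the
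weight $\omega$ may also depend on the linking matrix.

Let $e_1,\dots,e_n$ be the standard basis of $V=\Q^n$, and let $x\cdot y$ be
the standard scalar product. If $c$ runs from circle $i$ to circle $j$, we put
$a_c=e_i$ and $b_c=e_j$. For points $p,p'$ of the circles we set
$$o(p,p')=\begin{cases}
\phantom{-}1/2&\text{if $p$ precedes $p'$ on the same circle,}\\
-1/2&\text{if $p'$ precedes $p$ on the same circle,}\\
\phantom{-}0&\text{if $p=p'$, or if they lie on different circles.}
\end{cases}$$
The order on a circle is counted from its base point. Define $V$-valued
functions
$$H(p)=\sum_d\eps_d\,o(h_d,p)\,a_d,\qquad T(p)=\sum_d\eps_d\,o(t_d,p)\,b_d,$$
where $d$ runs over all arrows. To each arrow $c$ we attach four vectors
$$P_c=H(t_c),\qquad Q_c=H(h_c),\qquad R_c=T(h_c),\qquad S_c=T(t_c).$$

Let $\Lambda$ be the symmetric matrix with entries $\lk(L_i,L_j)$ off the
diagonal and the writhes $w_j$ of the components on the diagonal. Its $j$-th
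column is
\begin{equation}\label{ell}
\ell_j=\sum_{c:\ b_c=e_j}\eps_ca_c=\sum_{c:\ a_c=e_j}\eps_cb_c .
\end{equation}
Besides the symmetry of $\Lambda$, we need the following consequence of
planarity. It is the classical Alexander numbering.

\begin{lemma}\label{index}
There are linear forms $\gamma_1,\dots,\gamma_n$ on $V$, with $\gamma_n=0$,
such that every arrow $c$ from circle $i$ to circle $j$ satisfies
$$(P_c-Q_c)\cdot v=(S_c-R_c)\cdot v+\gamma_j(v)-\gamma_i(v).$$
\end{lemma}

\begin{proof}
Give each region of the diagram the index $\sum_iv_i\nu_i$, where $\nu_i$ is
the winding number of $L_i$ around the region. Let $I(p)$ be the mean index of
the two or four regions adjacent to the image of $p$. This function jumps by
$\eps_c\,a_c\cdot v$ at $h_c$ and by $-\eps_c\,b_c\cdot v$ at $t_c$. At these
points it equals the mean of its one-sided limits. Hence
$I(p)=\gamma_i(v)+(H(p)-T(p))\cdot v$ on circle $i$, for some linear form
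$\gamma_i$. The required equality says that $I(t_c)=I(h_c)$. Finally, we
subtract $\gamma_n$ from all the forms.
\end{proof}

\section{Functionals on Gauss diagrams}

A symmetric $n\times n$ matrix $B$ defines a pairing on each exterior power
of $V$:
$$\pr{x_1\wedge\dots\wedge x_k}{y_1\wedge\dots\wedge y_k}
=\det(x_i\cdot By_j).$$
Consider the trivectors
$$X=\sum_c\eps_c\,a_c\wedge b_c\wedge(2P_c-Q_c),\qquad
\bar X=\sum_c\eps_c\,a_c\wedge b_c\wedge(S_c-2R_c).$$
They count subdiagrams with two arrows, and are versions of the Polyak-Viro
formula for triple linking numbers \cite{PV}. Next, put
\begin{align*}
U(B)&=\sum_c\eps_c\Big(\pr{a_c\wedge(R_c-P_c+\tfrac13Q_c)}{b_c\wedge Q_c}
-\pr{a_c\wedge P_c}{b_c\wedge R_c}\Big),\\
W(B)&=\sum_c\eps_c\,o(h_c,t_c)\pr{a_c}{P_c-Q_c}
-\frac12\sum_{c,d}\eps_c\eps_d\,o(h_d,t_c)\,o(h_c,t_d)\pr{a_c}{a_d}.
\end{align*}
The double sum is over all ordered pairs of arrows, including $c=d$.

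\begin{definition}\label{Phi}
The functional $\Phi_G$ is
\begin{multline*}
\Phi_G(B)=\frac1{72}\pr{2X-\bar X}{X+\bar X}+\frac12U(B)+W(B)\\
+\frac1{24}\sum_{j=1}^n\big(\pr{\ell_j}{\ell_j}-4w_j\pr{e_j}{\ell_j}
-\pr{e_j}{e_j}\big).
\end{multline*}
\end{definition}

The four summands are Gauss diagram formulas with at most $4$, $3$, $2$ and
$2$ arrows, respectively. Their weights are linear combinations of minors of
$B$ of sizes $3$, $2$, $1$ and $1$.

\section{The Formula}

Equip $L_i$ with a framing $r_i=p_i/q_i$, where $p_i,q_i$ are coprime and
$q_i>0$. The linking matrix $A$ has diagonal entries $r_i$ and agrees with
$\Lambda$ off the diagonal. Let $D$ be its determinant, $\sigma$ its signature,
and $b_-$ the number of its negative eigenvalues. Let $D_i$ be the minor
obtained by deleting the $i$-th row and column. We write $s(p,q)$ for the
Dedekind sum.

By Jacobi's identity, $D$ times a minor of $A^{-1}$ equals the complementary
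minor of $A$, taken with the cofactor sign. Therefore
$$F_G(r)=D\,\Phi_G(A^{-1})$$
is a polynomial in $r=(r_1,\dots,r_n)$ of degree at most $n-1$. In particular,
it is defined also when $D=0$.

\begin{definition}\label{formula}
$$\mu(L)=F_G(r)-\frac1{24}\sum_{i=1}^n\frac{D_i}{q_i^2}
+D\sum_{i=1}^n\Big(\frac{s(p_i,q_i)}2-\frac{r_i}{24}\Big).$$
\end{definition}

We use the normalizations of \cite{Les,MP}, so that
$\lambda(M)=\frac12|H_1(M)|\lambda_w(M)$ for a rational homology sphere $M$.

\begin{theorem}[Main]\label{main}
For any based diagram of any rationally framed $n$-component link $L$ we have
$$\lambda(M_L)=(-1)^{b_-}q_1\cdots q_n\Big(\mu(L)+\frac18D\sigma\Big).$$
In particular, if $D\ne0$, then
$$\frac12D\Big(\lambda_w(M_L)-\frac14\sigma\Big)=\mu(L).$$
\end{theorem}

For $n=2$ the trivectors vanish and three arrows remain. If moreover the
framings are integers, then $\mu(L)$ has the same value as the function $\mu$
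of \cite{MP}.

\begin{example}
Consider a chain of three unknots, with four positive crossings. Let the
endpoints on the three circles be $(t_1,h_2)$, $(h_1,t_2,h_3,t_4)$ and
$(t_3,h_4)$, in this order. Then
$$\begin{array}{c|cccccc}
c&a_c&b_c&2P_c&2Q_c&2R_c&2S_c\\ \hline
1&e_1&e_2&-e_2&-e_3&-e_1-e_3&0\\
2&e_2&e_1&e_1-e_3&0&e_2&-e_3\\
3&e_3&e_2&-e_2&e_1&e_1-e_3&0\\
4&e_2&e_3&e_1+e_3&0&e_2&e_1
\end{array}$$
and $X=\bar X=3\,e_1\wedge e_2\wedge e_3$. The four summands of $\Phi_G$ give
$$F_G=\frac14+\Big(\frac{r_1+r_3}4-\frac13\Big)-\frac{r_1+r_3}4
+\frac{r_1r_3+2}{24}=\frac{r_1r_3}{24}.$$
For $r=(2,2,2)$ we get $D=4$, $\sigma=3$ and $\mu=-5/4$, so $\lambda_w=1/8$.
This agrees with the known value $-s(3,4)$, since $M_L$ is the
$4/3$-surgery on the unknot.
\end{example}

The proof of the theorem has three steps.

Step 1. We show that it suffices to consider generic framings with $D=0$.

Step 2. For such framings $b_1(M_L)=1$, and $\lambda(M_L)$ is determined by the
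Alexander polynomial. We compute it from the Gauss diagram.

Step 3. We identify the result with the residue of $\Phi_G(A^{-1})$ along
$D=0$.

\begin{remark}
Suppose that the diagram has $N$ crossings and $D\neq0$. The vectors
$P_c,Q_c,R_c,S_c$ are found by going around the circles, and contracting two
trivectors takes $O(n^4)$ operations. So $F_G(r)$ is computed in
$O(N^2+Nn^2+n^4)$ arithmetic operations. When $D=0$, one can interpolate from
$n$ nonsingular matrices of the form $A+t\cdot\mathrm{Id}$.
\end{remark}

\begin{remark}
Turning the diagram over reverses all arrows and interchanges $X$ and $\bar X$.
Averaging the two formulas gives a symmetric one, whose four-arrow term is the
square $\frac1{144}\pr{X+\bar X}{X+\bar X}$.
\end{remark}

\section{Reduction to singular linking matrices}

We carry out Step 1. Lescop's formula \cite[Proposition 1.7.8]{Les}, which is
also reproduced in \cite{Joh,IJT}, states that
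\begin{multline*}
\frac{(-1)^{b_-}\lambda(M_L)}{q_1\cdots q_n}
=\sum_{\emptyset\ne J\subset\{1,\dots,n\}}
\Big(\hat a_1(L_J)\det A^{+}_J+\frac{(-1)^{|J|}}{24}\theta_J\det A_J\Big)\\
+D\Big(\frac\sigma8+\sum_i\frac{s(p_i,q_i)}2\Big).
\end{multline*}
Here $A_J$ is obtained from $A$ by deleting the rows and columns in $J$, and
$A_J^+$ is obtained from $A_J$ by adding $\sum_{k\in J}\lk(L_i,L_k)$ to each
diagonal entry $r_i$. The number $(-1)^{|J|-1}\hat a_1(L_J)$ is the coefficient
of $z^{|J|+1}$ in the Conway polynomial of the sublink $L_J$. Finally,
$\theta_{\{i\}}=r_i^2+1+q_i^{-2}$. For $|J|\ge2$, the term $\theta_J$ is a
universal polynomial in the entries of $A$, of total degree at most one in $r$.

The polynomial $r_iD-r_i^2D_i$ has degree at most $n-1$. Hence we may write
\begin{equation}\label{lescop}
\frac{(-1)^{b_-}\lambda(M_L)}{q_1\cdots q_n}
=E_L(r)-\frac1{24}\sum_i\frac{D_i}{q_i^2}
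+D\Big(\frac\sigma8+\sum_i\Big(\frac{s(p_i,q_i)}2-\frac{r_i}{24}\Big)\Big),
\end{equation}
where $E_L$ is a polynomial in $r$ of degree at most $n-1$. Its coefficients
are universal polynomials in linking numbers and Conway coefficients of
sublinks. Theorem~\ref{main} amounts to the equality $E_L=F_G$.

Call a rational framing {\em critical} if $D=0$ and $D_i\neq0$ for all $i$.
The {\em linking graph} of $L$ has vertices $1,\dots,n$, and an edge $ij$
whenever $\lk(L_i,L_j)\ne0$.

\begin{lemma}\label{step1}
Suppose that $E_L(r)=F_G(r)$ for all diagrams and all critical framings. Then
$E_L=F_G$ for all diagrams.
\end{lemma}

\begin{proof}
First let the linking graph be connected. We claim that $D\in\mathbb C[r]$ is
irreducible. Since $D$ has degree one in each variable, a factorization would
split the variables into two groups. Take $i,j$ in different groups with
$\lk(L_i,L_j)\ne0$. The coefficient of $\prod_{k\ne i,j}r_k$ in $D$ is
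$r_ir_j-\lk(L_i,L_j)^2$. It would be the product of a polynomial in $r_i$ and a
polynomial in $r_j$, which is impossible.

No $D_i$ is divisible by $D$, and for $D_n\ne0$ the equation $D=0$ expresses
$r_n$ as a rational function over $\Q$ of the other variables. So the critical
framings are Zariski dense in the hypersurface $D=0$. Thus $D$ divides
$E_L-F_G$. As $\deg D=n$, the difference is zero.

In general, choose $n-1$ disjoint arcs in the regions of the diagram that join
the components in the pattern of a tree. Along the $i$-th arc insert $k_i\ge0$
full twists between the two strands. The linking numbers, and the number of
subdiagrams of each type, are polynomials in $k_1,\dots,k_{n-1}$. The Conway
coefficients of sublinks are polynomials as well. Indeed, a crossing change
removes one full twist, so high finite differences of a finite type invariant
vanish. Hence the coefficients of $E_L-F_G$ are polynomials in the $k_i$. When
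all $k_i$ are large, the linking graph is connected and these polynomials
vanish. Therefore they also vanish at $k_1=\dots=k_{n-1}=0$.
\end{proof}

\section{The Alexander matrix of a Gauss diagram}

In this section $v=(v_1,\dots,v_n)$ is a vector of formal variables. Put
$[z]=e^{z/2}-e^{-z/2}$ and
$$\alpha=\Lambda v,\qquad \rho_j=[v_j]\cosh\frac{\alpha_j}2,\qquad
\kappa_j=\frac{v_j^2}{24}+\frac{\alpha_j^2}6,\qquad
\Gamma(v)=\diag(\gamma_j(v)).$$
Cut the circles at the heads and at the base points, and call the pieces
{\em arcs}. The function $\varphi(p)=H(p)\cdot v$ is constant on arcs. It
equals $-\alpha_j/2$ on the first arc of circle $j$ and $\alpha_j/2$ on the
last one. Define matrices indexed by arrows:
$$K=\diag(K_c),\quad K_c=\eps_ce^{(P_c-Q_c)\cdot v},\qquad
\Theta_{cd}=[a_c\cdot v]\,o(h_d,t_c).$$

For a function $x$ on the set of arcs, consider the {\em crossing equations}
\begin{equation}\label{crossing}
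x(h_c^+)-x(h_c^-)=-[b_c\cdot v]\,K_c\,x(t_c),
\end{equation}
where $h_c^-$ and $h_c^+$ are the arcs before and after $h_c$. Let $x_j$ be the
mean of the values of $x$ on the first and last arcs of circle $j$, and let
$\mathbf x=(x_1,\dots,x_n)$. Write the jump of $x$ at $h_c$ as
$-[b_c\cdot v]\zeta_c$. Then $x(t_c)=a_c\cdot\mathbf x-(\Theta\zeta)_c$. So
\eqref{crossing} becomes $(1+K\Theta)\zeta=K\mathbf a\mathbf x$, where
$\mathbf a$ and $\mathbf b$ denote the matrices with rows $a_c$ and $b_c$.
Consequently, the total jump of a solution along circle $j$ is
$-[v_j](\N\mathbf x)_j$, where
\begin{equation}\label{chains}
\N(v)=\mathbf b^T(K-K\Theta K+K\Theta K\Theta K-\cdots)\,\mathbf a .
\end{equation}
We normalize this matrix by setting
$$J(v)=\diag\Big(\frac{\alpha_j}{[\alpha_j]}\Big)\,\N(v)\,
\diag\Big(\frac{\rho_j}{v_j}\Big)=\Lambda+J_1(v)+J_2(v)+\cdots.$$
Here and below, a subscript on $J$ or $\N$ denotes the homogeneous part of that
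degree in $v$. Note that $J_1=\N_1$. A bar will refer to the diagram $\bar G$
obtained from $G$ by reversing all arrows and keeping their signs.

\begin{lemma}\label{kernels}
We have $\N(v)=e^{\Gamma(v)}\bar\N(-v)^Te^{-\Gamma(v)}$ and $J(v)v=\Lambda v$.
Moreover, for every $x\in V$,
\begin{equation}\label{left}
\begin{split}
v\cdot J_2(v)x={}&\Gamma(v)v\cdot J_1(v)x\\
&-\sum_i\Big(\frac{\gamma_i(v)^2}2+\kappa_i\Big)
\big(v_i(\Lambda x)_i-x_i(\Lambda v)_i\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Reversing the arrows interchanges $H$ and $T$. So
$\bar K_c(-v)=\eps_ce^{(S_c-R_c)\cdot v}$ and $\bar\Theta(-v)=\Theta(v)^T$. In a
nonzero product $K_{c_1}\Theta_{c_1c_2}K_{c_2}\cdots K_{c_m}$, the tail of each
arrow lies on the same circle as the head of the next one. When we apply
Lemma~\ref{index} to all the factors $K_c$, the forms $\gamma_i$ telescope.
This proves the first identity.

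The function $x^0$ equal to $[v_j]e^{-\varphi}$ on circle $j$ satisfies
\eqref{crossing}. Its mean values are $\rho_j$ and its total jumps are
$-[v_j][\alpha_j]$. Thus $(\N\rho)_j=[\alpha_j]$, which is the second identity.

The same equality holds for $\bar G$, with the same $\alpha$ and $\rho$, and
both $\rho_j$ and $[\alpha_j]$ are odd in $v$. By the first identity,
$(\N^Te^{-\Gamma}\rho)_j=e^{-\gamma_j}[\alpha_j]$. In terms of $J$ this reads
$$\sum_i\eta_i\big(v_i(J(v)x)_i-x_i\alpha_i\big)=0,\qquad
\eta_i=e^{-\gamma_i}\frac{\rho_i[\alpha_i]}{v_i\alpha_i}
=1-\gamma_i+\Big(\frac{\gamma_i^2}2+\kappa_i\Big)+\cdots.$$
The part of degree three in $v$ is \eqref{left}.
\end{proof}

We now relate $J_1$ to the trivectors and $J_2$ to $U$. For a trilinear form
$Z$ on $V$, write
$\widehat Z=\sum_{i,j,k}Z(e_i,e_j,e_k)\,e_i\wedge e_j\wedge e_k$. Put
$$g(y,v,x)=\sum_i\gamma_i(y)\big(v_i(\Lambda x)_i-x_i(\Lambda v)_i\big).$$

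\begin{lemma}\label{first}
The form $Y_0(y,v,x)=y\cdot J_1(v)x-g(y,v,x)$ is alternating. Moreover,
$\widehat Y_0=2X-\bar X$ and $\widehat g=\bar X-X$.
\end{lemma}

\begin{proof}
By \eqref{chains}, the form $Y(y,v,x)=y\cdot J_1(v)x$ equals
$$\sum_c\eps_c(b_c\cdot y)\Big((a_c\cdot x)\big((P_c-Q_c)\cdot v\big)
-(a_c\cdot v)(P_c\cdot x)\Big).$$
It is skew in $v,x$. For the terms with $Q_c$ this follows from
$o(h_d,h_c)=-o(h_c,h_d)$. We also read off that $\widehat Y=X$, and that the
form $\bar Y$ of $\bar G$ has trivector $\bar X$. The linear part of the first
identity of Lemma~\ref{kernels} is
$$Y(y,v,x)=-\bar Y(x,v,y)+g(v,y,x).$$
Hence $Y_0(y,v,x)=-\bar Y(x,v,y)+g(v,y,x)-g(y,v,x)$ is skew in $y,v$ as well as
in $v,x$. The displayed equality also gives $X=\bar X-\widehat g$.
\end{proof}

Let $\psi(y,x;v,v')$ be the 4-linear form that is symmetric in $v,v'$ and
satisfies $\psi(y,x;v,v)=y\cdot J_2(v)x$. Denote its components by
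$\psi_{ijkl}$. The identity $J(v)v=\Lambda v$ gives
\begin{equation}\label{right}
\psi(y,v;v,v)=0 .
\end{equation}

\begin{lemma}\label{second}
For every symmetric matrix $B$ we have $\sum\psi_{ijkl}B_{ij}B_{kl}=U(B)$.
\end{lemma}

\begin{proof}
By \eqref{right}, the symmetrization of $\psi$ in its last three arguments
vanishes. So three times the left-hand side equals
$$\sum\psi_{ijkl}\,(2B_{ij}B_{kl}-B_{ik}B_{jl}-B_{il}B_{jk}).$$
This operation sends a monomial
$(f_1\cdot y)(f_2\cdot x)(f_3\cdot v)(f_4\cdot v)$ to
$$\pr{f_1\wedge f_3}{f_2\wedge f_4}+\pr{f_1\wedge f_4}{f_2\wedge f_3},$$
which is zero if three of the vectors $f_i$ coincide. The form
$y\cdot(J_2-\N_2)x$ is a combination of such monomials, built from $e_j$ and
$\ell_j$. We may therefore replace $J_2$ by $\N_2$.

Omit the subscript $c$ and put $O=P-Q$. In \eqref{chains} we sum over the
arrows adjacent to a central arrow $c$ and obtain
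\begin{multline*}
y\cdot\N_2x=\sum_c\eps_c\Big(\tfrac12(b\cdot y)(a\cdot x)(O\cdot v)^2
-(b\cdot y)(P\cdot x)(a\cdot v)(O\cdot v)\\
+(R\cdot y)(a\cdot x)(b\cdot v)(O\cdot v)
-(R\cdot y)(P\cdot x)(a\cdot v)(b\cdot v)\Big).
\end{multline*}
Write $(f,f')=\pr{a\wedge f}{b\wedge f'}$, so that
$\pr{a\wedge b}{f\wedge f'}=(f,f')-(f',f)$. The four monomials are sent to
$$(O,O),\qquad 2(P,O)-(O,P),\qquad (R,O)-2(O,R),\qquad -(R,P)-(P,R).$$
Their sum is $2(P,P)+(Q,Q)-3(P,Q)-3(P,R)+2(Q,R)-(R,Q)$. Comparing with $3U$, we
see that it remains to prove
$$\sum_c\eps_c\big((P,P)+(Q,R)-2(R,Q)\big)=0 .$$

Expand the left-hand side as a sum over a tail $t_c$ and an ordered pair of
heads $h_d,h_f$, all on one circle $j$. The coefficient of
$\eps_c\eps_d\eps_f\pr{e_j\wedge a_d}{b_c\wedge a_f}$ is
$$o(h_d,t_c)\,o(h_f,t_c)+o(h_f,h_d)\,o(t_c,h_d)+o(h_d,h_f)\,o(t_c,h_f).$$
It equals $1/4$ for every order of the three points, and also when $d=f$. By
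\eqref{ell}, the sum is
$\frac14\sum_j\pr{e_j\wedge\ell_j}{\ell_j\wedge\ell_j}=0$.
\end{proof}

\section{Manifolds with first Betti number one}

We carry out Step 2. Fix a critical framing. Then $A$ has rank $n-1$. Let
$u\in\Z^n$ be a primitive vector in its kernel. It generates $H^1(M_L;\Z)$, and
$u_i$ is its value on the $i$-th meridian. The adjugate $\adj A$ is a nonzero
multiple of $uu^T$, so all $u_i$ are nonzero. It follows that the linking graph
is connected, and so is the diagram. The equation $(Au)_i=0$ shows that $q_i$
divides $u_i$. The value of $u$ on the core of the $i$-th surgery torus is
$\pm u_i/q_i$.

Let $\Tor$ be the torsion subgroup of $H_1(M_L)$. Then
\begin{equation}\label{torsion}
q_1\cdots q_n\,\adj A=(-1)^{b_-}|\Tor|\;uu^T .
\end{equation}
Indeed, $\diag(q_i)A$ is a presentation matrix of $H_1(M_L)$. Its right and
left kernels are generated by the primitive vectors $u$ and $(u_i/q_i)_i$. Its
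Smith normal form gives \eqref{torsion} up to sign. The sign is correct because
$\tr\adj A$ is the product of the nonzero eigenvalues of $A$.

Let $B'$ be the inverse of the upper left $(n-1)\times(n-1)$ block of $A$,
bordered by a zero last row and column. Then
\begin{equation}\label{AB}
AB'=1-e_nu^T/u_n .
\end{equation}

\begin{proposition}\label{step2}
With $J_1,J_2,\alpha,\kappa$ evaluated at $v=u$, we have
\begin{multline*}
\frac{\lambda(M_L)}{|\Tor|}=\tr(B'J_2)-\frac12\tr(B'J_1B'J_1)-\kappa_n\\
+W(uu^T)+\frac1{24}\sum_j\Big(\alpha_j^2-\frac{u_j^2}{q_j^2}\Big).
\end{multline*}
\end{proposition}

\begin{proof}
For a Laurent series $f=f_0h^m(1+f_1h+\cdots)$ with $f_0\neq0$, let $\delta(f)$
be the coefficient of $h^2$ in $\log(1+f_1h+\cdots)$. The function $\delta$
takes products to sums and vanishes on the series $f_0h^me^{f_1h}$. We write
$\doteq$ for equality up to such a factor. Put $t=e^h$ and $v=hu$.

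Let $\Delta$ be the Alexander polynomial of $M_L$, normalized by
$\Delta(t^{-1})=\Delta(t)$ and $\Delta(1)=|\Tor|$. By \cite[Section 1.5]{Les},
$\lambda(M_L)=\frac12\Delta''(1)-\frac1{12}|\Tor|$. Since $\delta([h])=1/24$,
this means that $\lambda(M_L)/|\Tor|=\delta(\Delta(t)/(t-1)^2)$.

We use two standard facts about Reidemeister torsion \cite{Tur}. Let $\tau$ be
the torsion of the link exterior for the homomorphism that sends the $i$-th
meridian to $t^{u_i}$. First, the gluing formula gives
$\Delta(t)/(t-1)^2\doteq\tau/\prod_j(t^{u_j/q_j}-1)$. Therefore
\begin{equation}\label{gluing}
\frac{\lambda(M_L)}{|\Tor|}=\delta(\tau)-\frac1{24}\sum_j\frac{u_j^2}{q_j^2}.
\end{equation}
Second, $\tau$ is computed by Fox calculus. Take the Wirtinger presentation
with one generator for each arc and one relation for each crossing and each
base point. Omit the relation at the $n$-th base point, which is redundant.
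Deleting from the Fox matrix the column of an arc of circle $n$ leaves a square
matrix with determinant $\doteq\tau\,(t^{u_n}-1)$.

We view the rows of the Fox matrix as linear equations for a function $\xi$ on
the arcs. With suitable conventions, the row of an arrow $c$ from circle $i$ to
circle $j$ is
$$\xi(h_c^+)=e^{\eps_cv_i}\xi(h_c^-)
+\eps_c(1-e^{v_j})\,e^{(\eps_c-1)v_i/2}\,\xi(t_c).$$
The substitution $\xi=e^{v_j/2+\varphi}x$ on circle $j$ turns it into
\eqref{crossing}. The row of the $j$-th base point becomes
\begin{equation}\label{base}
e^{\alpha_j/2}x(\text{last arc})-e^{-\alpha_j/2}x(\text{first arc})=0 .
\end{equation}
All rows annihilate the function $x^0$ from the proof of Lemma~\ref{kernels}.
So if we append any linear form as a last row, the determinant is proportional
to the value of this form on $x^0$. For the value on the first arc of circle
$n$, the determinant is $\doteq\tau\,[v_n]$. Hence for the form $x_n$ it is
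$\doteq\tau\rho_n$.

We compute the latter determinant in the coordinates given by the jumps and the
means $x_j$. Eliminating the jumps contributes the factor $\det(1+K\Theta)$.
The left-hand side of \eqref{base} then becomes
$[\alpha_j]x_j-\rho_j(\N\mathbf x)_j$. Since $Av=0$, we have
$-\alpha_j/v_j=r_j-w_j$. After the substitution $x_i=\rho_iy_i/v_i$, this row is
$$-\rho_j\frac{[\alpha_j]}{\alpha_j}
\Big(\big(A+J_1(v)+J_2(v)+\cdots\big)y\Big)_j .$$
Consequently,
$$\tau\rho_n\doteq\det(1+K\Theta)\;
{\det}'\big(A+J_1(v)+J_2(v)+\cdots\big)\prod_{j<n}\frac{[\alpha_j]}{\alpha_j},$$
where ${\det}'$ is the upper left minor of size $n-1$.

Now apply $\delta$ and use $\log\det=\tr\log$. The first factor gives
$W(uu^T)$, and the second gives $\tr(B'J_2)-\frac12\tr(B'J_1B'J_1)$. The last
factor and $\rho_n$ contribute
$$\sum_{j<n}\frac{\alpha_j^2}{24}-\frac{u_n^2}{24}-\frac{\alpha_n^2}8
=\sum_j\frac{\alpha_j^2}{24}-\kappa_n$$
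to $\delta(\tau)$. It remains to substitute into \eqref{gluing}.
\end{proof}

\section{The residue of $\Phi_G$}

We carry out Step 3, keeping the notation of the previous section. For a
polynomial function $f$ of a symmetric matrix, put
$$\partial f=\frac{d}{dz}f(B'+z\,uu^T)\Big|_{z=0}.$$

\begin{proposition}\label{step3}
$\displaystyle\partial\Phi_G=\frac{\lambda(M_L)}{|\Tor|}
+\frac1{24}\sum_j\frac{u_j^2}{q_j^2}$.
\end{proposition}

\begin{proof}
The matrices $A$ and $\Lambda$ differ by a diagonal matrix. So we may replace
$\Lambda$ by $A$ in the expression $v_i(\Lambda x)_i-x_i(\Lambda v)_i$, which
occurs in $g$ and in \eqref{left}. Put $\Gamma=\Gamma(u)$, and define matrices
$C$ and $M$ by
$$y\cdot Cx=Y_0(y,u,x),\qquad Mz=\Gamma(z)u .$$
By Lemma~\ref{first}, $C$ is skew-symmetric and $J_1(u)=C+M^TA$. Since
$\gamma_n=0$, formula \eqref{AB} gives
$$\Gamma AB'=\Gamma,\qquad M^TAB'=M^T .$$
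We express everything through the four traces
$$\beta_0=\tr(B'CB'C),\quad\beta_1=\tr(B'M^TC),\quad
\beta_2=\tr(B'\Gamma C),\quad\beta_3=\tr(M^TM^T).$$
To begin with,
\begin{equation}\label{one}
\tr(B'J_1B'J_1)=\beta_0+2\beta_1+\beta_3 .
\end{equation}

{\sc The four-arrow term.} Let $Z*Z'$ be the contraction of two trilinear forms
by three copies of $B$. If $Z$ is alternating, then
$\langle\widehat Z,\widehat{Z'}\rangle=6\,Z*Z'$. By Lemma~\ref{first}, the first
summand of $\Phi_G$ is
$$\Phi^{(4)}=\tfrac16\,Y_0*Y_0+\tfrac14\,Y_0*g .$$
To apply $\partial$, we insert $u$ into one of the three slots of both forms,
contract the other two slots by $B'$, and add the three results. This gives
$\partial(Y_0*Y_0)=-3\beta_0$. For $Y_0*g$, the first slot pairs $-C$ with
$\Gamma A-A\Gamma$ and gives $2\beta_2$. Each of the other two slots pairs $C$
with $M^TA$ and gives $-\beta_1$. Thus
\begin{equation}\label{two}
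\partial\Phi^{(4)}=\tfrac12(-\beta_0-\beta_1+\beta_2).
\end{equation}

{\sc The three-arrow term.} To {\em contract} a quadratic form in $z$ means to
replace each $z_kz_l$ by $B'_{kl}$. Let $\psi'$ and $\psi''$ be the
contractions of $\psi(z,z;u,u)$ and $\psi(u,u;z,z)$. Then $\psi'=\tr(B'J_2)$,
and Lemma~\ref{second} gives $\partial U=\psi'+\psi''$.

To find $\psi'-\psi''$, differentiate \eqref{left} at $v=u$ in a direction $z$,
and set $x=z$. On the left we get $\psi(z,z;u,u)+2\psi(u,z;z,u)$.
Differentiating \eqref{right} twice shows that
$2\psi(u,z;z,u)=-\psi(u,u;z,z)$. On the right we use $Au=0$ and $J_1(z)z=0$,
and get
$$Mz\cdot J_1(u)z+\Gamma z\cdot J_1(u)z-Mz\cdot\Gamma Az
-\sum_iu_i(Az)_i\,(z\cdot\nabla\kappa_i).$$
The first three terms contract to $\beta_1+\beta_3$, to
$\beta_2+\tr(\Gamma M^T)$, and to $-\tr(M^T\Gamma)$. By \eqref{AB} and Euler's
identity for $\kappa_n$, the last term contracts to
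$-\sum_iu_i\,\partial\kappa_i/\partial v_i+2\kappa_n$. Hence
\begin{equation}\label{three}
\psi'-\psi''=\beta_1+\beta_2+\beta_3+2\kappa_n
-\sum_i\Big(\frac{u_i^2}{12}+\frac{w_iu_i\alpha_i}3\Big).
\end{equation}

Now write $\tr(B'J_2)=\frac12\partial U+\frac12(\psi'-\psi'')$. Formulas
\eqref{one}--\eqref{three} give
$$\tr(B'J_2)-\frac12\tr(B'J_1B'J_1)-\kappa_n
=\partial\Phi^{(4)}+\frac12\partial U
-\frac1{24}\sum_i(u_i^2+4w_iu_i\alpha_i).$$
The last two summands of $\Phi_G$ are linear in $B$. They contribute
$$W(uu^T)+\frac1{24}\sum_j(\alpha_j^2-4w_ju_j\alpha_j-u_j^2)$$
to $\partial\Phi_G$. Comparison with Proposition~\ref{step2} completes the
proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take a critical framing. By \eqref{AB}, the matrix $A+z\,e_ne_n^T$ has inverse
$B'+uu^T/(zu_n^2)$ for $z\ne0$. Its determinant is $zD_n$. Minors are affine
functions along a direction of rank one, and so is $\Phi_G$. Letting $z\to0$,
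we obtain
$$F_G(r)=\frac{D_n}{u_n^2}\,\partial\Phi_G .$$
On the other hand, \eqref{lescop} and \eqref{torsion} give
$$E_L(r)=\frac{D_n}{u_n^2}\Big(\frac{\lambda(M_L)}{|\Tor|}
+\frac1{24}\sum_j\frac{u_j^2}{q_j^2}\Big).$$
These values agree by Proposition~\ref{step3}. Lemma~\ref{step1} now shows that
$E_L=F_G$ in all cases, which is the first formula of the theorem. The second
follows from $|H_1(M_L)|=(-1)^{b_-}q_1\cdots q_nD$.
\end{proof}

\section{The number of arrows}

\begin{proposition}\label{optimal}
Let $n\geq3$. There is no Gauss diagram formula for $\lambda(M_L)$ with at most
three arrows, even for links whose linking matrix is the identity.
\end{proposition}

\begin{proof}
Let $L^{(m)}$ be the closure of the pure braid
$\sigma_1^{2m}\sigma_2^{2m}\sigma_1^{-2m}\sigma_2^{-2m}$ on $n$ strands, with
all framings equal to $1$ and base points on the closing arcs. The diagram has
$8m$ crossings, and $A$ is the identity. A formula with at most three arrows
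would give $\lambda(M_{L^{(m)}})=O(m^3)$.

Here $\Lambda=0$. So $g=0$, the form $Y$ of Lemma~\ref{first} is alternating,
and $X=\bar X=6\,Y(e_2,e_1,e_3)\,e_2\wedge e_1\wedge e_3$. The second circle
carries four consecutive blocks of $m$ heads. They come from circles $1,3,1,3$
and have signs $+,+,-,-$. No arrow joins circles $1$ and $3$. Therefore
$$Y(e_2,e_1,e_3)=-\sum_{c:\,3\to2}\ \sum_{d:\,1\to2}\eps_c\eps_d\,o(h_d,h_c)
=-m^2 .$$
The first summand of $\Phi_G$ equals $m^4$, and Theorem~\ref{main} gives
$\lambda(M_{L^{(m)}})=m^4+O(m^3)$. This is a contradiction.
\end{proof}

\section{Invariants of higher degree}

The following proof adapts the method of descending diagrams of \cite{GPV}, in
which Roukema \cite{Rou} made the role of a spanning tree explicit. For closed
links we use a spanning forest, and count the base points among its vertices.

\begin{theorem}\label{links}
Let $\nu$ be an invariant of oriented links with $n$ ordered components, with
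values in an abelian group and of finite type at most $d$. Then $\nu$ is given
by a Gauss diagram formula with at most $d$ arrows, valid for every diagram and
every choice of base points.
\end{theorem}

\begin{proof}
Extend $\nu$ to singular links by the Vassiliev skein relation. We record a
singular crossing by a chord, together with the ordering of its two branches
that gives a positive frame. The {\em core} $\mathcal C$ of a Gauss diagram is
obtained by erasing all its arrows and keeping its chords. It determines a
ribbon graph, whose vertices are the chords and the base points.

A function on abstract Gauss diagrams {\em has order at most $j$} if it is a
sum of weights of the subdiagrams that consist of the core and at most $j$
arrows. By downward induction on $m\le d$, we construct a function $f_m$ on
diagrams with $m$ chords. It will have order at most $d-m$ and will agree with
$\nu$ on planar diagrams. We start from $f_{d+1}=0$. The function $f_0$ is the
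required formula.

For each core, fix a spanning forest of its ribbon graph, a root in each tree,
and an ordering of the trees. Order the remaining edges so that those attached
to an earlier tree come first.

{\sc Shrinking the trees.} Given a planar diagram $G$, shrink each tree along
itself into a small disc around its root, and drag the ends of the remaining
edges behind it. This is an isotopy of the singular link. In the new diagram
$\tilde G$ there are no ordinary crossings in the discs. Each edge of the
forest has been replaced by a bundle of parallel strands, and each crossing by
the grid of crossings of the two bundles. The ribbon graph determines the
number, order and directions of the strands, and the way they are joined. Hence
the same rule defines $\tilde G$ for every abstract $G$. Each arrow of
$\tilde G$ descends from one arrow of $G$, and erasing that arrow from $G$
erases exactly its descendants from $\tilde G$.

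{\sc Making the diagram descending.} Traverse the edges outside the forest in
the chosen order, following their orientations. Call an arrow of $\tilde G$
{\em bad} if its head is met before its tail. Order the bad arrows by the
positions of their heads, and switch them one at a time. For planar $G$ we get
\begin{equation}\label{recursion}
\nu(G)=\nu(G^{\downarrow})+\sum_{c\text{ bad}}\eps_c\,\nu(\tilde G_c).
\end{equation}
In $G^{\downarrow}$ all bad arrows are switched. In $\tilde G_c$ the bad arrows
before $c$ are switched and $c$ is made singular.

We claim that the singular link $G^{\downarrow}$ depends only on $\mathcal C$.
Lift the diagram to $S^2\times\mathbb R$ so that the height decreases along the
traversal. Place each tree horizontally just above its edges, and join it to
their ends by vertical segments over the boundary of its disc. The parts
belonging to different trees lie in disjoint slabs, so the link is their split
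union. Within one part, each edge is the graph of a path in the complement of
the disc, over its own interval of heights. This complement in $S^2$ is simply
connected. So the path is unique up to homotopy with fixed ends, and such a
homotopy gives an isotopy. The claim follows. Denote $\nu(G^\downarrow)$ by
$\nu_{\mathcal C}$, and put $\nu_{\mathcal C}=0$ if no planar diagram has core
$\mathcal C$.

For any abstract $G$ with $m$ chords, define
$$f_m(G)=\nu_{\mathcal C}+\sum_{c\text{ bad}}\eps_c\,f_{m+1}(\tilde G_c).$$
By \eqref{recursion}, $f_m=\nu$ on planar diagrams. Expand each
$f_{m+1}(\tilde G_c)$ as a sum over sets of at most $d-m-1$ arrows. Every
resulting term is determined by $\mathcal C$ and by the at most $d-m$ arrows of
$G$ from which this set and $c$ descend. Thus $f_m$ has order at most $d-m$.
\end{proof}

Let $Z_k(M)$ denote the degree $k$ part of the LMO invariant \cite{LMO}, where
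$k\ge1$.

\begin{theorem}\label{lmo}
Fix an integer symmetric $n\times n$ matrix $A$, and consider framed links $L$
with linking matrix $A$.
\begin{enumerate}
\item The invariant $Z_k(M_L)$ has a Gauss diagram formula with at most
$(n+1)k$ arrows, valid for all based diagrams.
\item If $\det A\ne0$, then $4k$ arrows suffice for diagrams of closed string
links with base points on the closing arcs.
\item If $n\ge3$ and $A$ is the identity, then no formula has fewer than $4k$
arrows, even on the diagrams of {\rm(2)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By definition \cite{LMO}, $Z_k(M_L)$ is the degree $k$ part of
$\iota_k(\check Z(L))$ multiplied by a series that depends only on $A$. Here
$\check Z$ is the normalized Kontsevich integral, and the linear map $\iota_k$
lowers degree by $nk$. So on our links $Z_k$ agrees with a link invariant of
type at most $(n+1)k$, and Theorem~\ref{links} applies.

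(2) This part only combines known results. By \cite{BGRT}, up to normalizing
factors that depend on $A$, the LMO invariant is obtained by gluing the legs of
the strut-free part of $\check Z$ of the string link by means of $-A^{-1}$. Only
Jacobi diagrams with at most $2k$ trivalent vertices contribute to $Z_k$. A
connected diagram with $j\ge1$ trivalent vertices has degree at most
$j+1\le2j$. Hence $Z_k$ agrees with a string link invariant of type at most
$4k$. Such invariants have Gauss diagram formulas with at most $4k$ arrows
\cite[Section 3.1]{Rou}.

(3) For an integer homology sphere, the LMO invariant is the exponential of a
series of connected graphs \cite{LMO}. Its degree one term is a fixed nonzero
multiple of $\lambda$ times the theta graph \cite{HB}. So the coefficient of
the $k$-th power of the theta graph in $Z_k$ is a fixed nonzero multiple of
$\lambda^k$. On the links $L^{(m)}$ of Proposition~\ref{optimal} it grows like
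$m^{4k}$, whereas a formula with fewer than $4k$ arrows is $O(m^{4k-1})$.
\end{proof}

Thus $4k$ arrows are sufficient on arbitrary diagrams, and in general
necessary, when $k=1$ (Theorem~\ref{main}) and when $n=3$. We do not know
whether they suffice on arbitrary diagrams when $k\ge2$ and $n\ge4$.

\end{document}
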